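\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\vol}{vol}

\begin{document}
\parskip=6pt

\title{A short proof of an upper bound on the packing density\\ of regular tetrahedra and octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every packing of congruent regular tetrahedra leaves at least a fraction $10^{-11}$ of space empty. The packing is cut by planes perpendicular to an edge. In a fixed proportion of these planes, the angles of the cross-sections near the edge have a sum that stays away from the multiples of $\pi$, and an elementary inequality for convex polygons turns this discrepancy into uncovered area. The same proof gives the same bound for regular octahedra. These results imply the bounds of Gravel, Elser, and Kallus, in which the empty fractions are $2.6\ldots\times10^{-25}$ and $1.4\ldots\times10^{-12}$, respectively.
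\end{abstract}

\section{Introduction}

How much of space can be filled by non-overlapping copies of a given solid? For the ball, Kepler guessed the answer in 1611 and Hales proved it almost four centuries later \cite{Hales}. For the regular tetrahedron the question is older and is still open. Aristotle believed that this solid fills space, the error was recognized in the fifteenth century, and Hilbert mentioned the packing problem in the eighteenth of his problems; see \cite{LZ} for the history. The densest packing known, found by Chen, Engel, and Glotzer \cite{CEG}, has density $4000/4671=0.856\ldots$.

Upper bounds have been harder to obtain. Five tetrahedra around a common edge leave a gap of about $7.36^\circ$, but a dense packing need not contain two tetrahedra with a common edge. Comparison with a packing of inscribed balls \cite{TJ} gives nothing for the tetrahedron or the octahedron. Gravel, Elser, and Kallus \cite{GEK} found the first explicit bounds: the density is at most $1-2.6\ldots\times10^{-25}$ for tetrahedra and at most $1-1.4\ldots\times10^{-12}$ for octahedra. Their proof selects disjoint balls centered on edges, shows that the packing meets each ball in a few caps and wedges, and estimates the volumes and areas of these pieces. It then runs a recursion over nested balls, indexed by the numbers of caps and wedges. We know of no other proof of an explicit bound for either solid.

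In this article we prove that the optimal packing density $\phi$ of regular tetrahedra satisfies $\phi\leq1-10^{-11}$. Section \ref{oct} proves the same bound for regular octahedra. The argument works at a single scale. It needs no classification of local configurations, no estimates for caps and wedges, and no recursion, and its constants can be checked by hand. Apart from elementary geometry, it uses only the Brunn--Minkowski inequality.

From \cite{GEK} we keep the plan of looking for empty space along the edges, and the final passage from empty volume per solid to density. Adding dihedral angles modulo $\pi$ is an idea of Bricard \cite{Bricard} and Dehn \cite{Dehn}; Debrunner \cite{Debrunner} and Lagarias and Moews \cite{LM} used Dehn's invariant as an obstruction to tiling. Lemma \ref{circles} below is a quantitative planar form of this idea. Angle sums in nearly covered disks also appear, for a different purpose, in \cite{AMS}. The number $22$ in Corollary \ref{count} is the classical solid angle bound on the number of tetrahedra sharing a vertex \cite{LZ,OSV}.

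\section{Structure of the argument and definitions}

If convex polygons tile a disk, the angles at each vertex add up to $\pi$ or $2\pi$. The sum of all the angles in the disk is therefore a multiple of $\pi$. In Section \ref{planar} we show that if the angle sum stays away from the multiples of $\pi$, then a definite area is left uncovered. This holds wherever the vertices lie, and a side that merely passes through the disk contributes nothing to the sum. That is why configurations do not have to be classified.

We apply this to small disks perpendicular to an edge of the packing. Most other edges that come close to this edge cross it quickly, so many of the disks meet only edges that are nearly parallel to it. In such a disk the cross-sections of the tetrahedra have between $1$ and $22$ vertices, each with an angle close to $9\pi/23$. Since $23$ is prime, the sum of these angles cannot be close to a multiple of $\pi$. Integration along the edge gives empty volume (Theorem \ref{edge}), and summation over the edges gives the density bound (Theorem \ref{global}).

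All tetrahedra and octahedra are regular and have unit edges. We fix
\[
\alpha=\arccos(1/3),\qquad h=\sqrt{2/3},\qquad \rho=1/4000 .
\]
Thus $\alpha$ is the dihedral angle of the tetrahedron and $h$ is its height.

\begin{defn}
A \emph{packing} is a family of sets that do not overlap, that is, whose interiors are disjoint. The \emph{density} of a packing in space is the upper limit, as $R\to\infty$, of the covered fraction of the ball $B_R$ of radius $R$ about the origin.
\end{defn}

\begin{defn}
Given an edge $e$ of the packing, choose coordinates so that $e=\{(0,0,z):0\leq z\leq1\}$. Let $D_z$ be the horizontal disk of radius $\rho$ centered at $(0,0,z)$. The \emph{tube} of $e$ is the union of the $D_z$ with $3\rho<z<1-3\rho$. The \emph{tilt} of a line or segment is its angle $\beta\in[0,\pi/2]$ with the $z$-axis. It is \emph{upright} if $\tan\beta\leq1/20$.
\end{defn}

\begin{defn}\label{plane}
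Consider a finite packing of convex polygons in a plane, and let $C_r$ be the circle of radius $r$ about the origin. Let $L(r)$ be the length of the uncovered part of $C_r$, and let $\Theta(r)$ be the sum of the interior angles at all vertices strictly inside $C_r$. A radius is \emph{critical} if it is the distance from the origin to a vertex or to the line containing a side. Vertices and sides of different polygons are counted separately, even if they coincide.
\end{defn}

\section{Geometric lemmas}

This section bounds the number of tetrahedra near an edge and the angles of their cross-sections. The short proofs of Lemmas \ref{sector} and \ref{tilt} are in the Appendix.

\begin{lem}\label{sector}
Let $P$ be a tetrahedron or an octahedron, with solid angle $\Omega$ at each vertex. A ball of radius $h$ centered at any point of $P$ meets $P$ in a volume of at least $\Omega h^3/3$.
\end{lem}

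\begin{cor}\label{count}
In a packing of tetrahedra, at most $22$ come within distance $\rho$ of a given point, and at most $43$ come within distance $\rho$ of a given unit segment.
\end{cor}

\begin{proof}
The $(h+\rho)$-neighborhood of a segment of length $\ell$ has volume $\frac43\pi(h+\rho)^3+\pi\ell(h+\rho)^2$. Each tetrahedron within distance $\rho$ of the segment occupies at least $\Omega h^3/3$ of this volume. As $(1+\rho/h)^3<1.001$, the number of such tetrahedra is at most
\begin{equation}\label{number}
1.001\,(4\pi+3\pi\ell/h)/\Omega .
\end{equation}
Here $\Omega=3\alpha-\pi=0.5512\ldots$, so \eqref{number} is less than $22.9$ for $\ell=0$ and less than $43.8$ for $\ell=1$.
\end{proof}

\begin{lem}\label{tilt}
If two half-spaces meet in a wedge of dihedral angle $\alpha$ whose edge has tilt $\beta<\pi/2$, then the horizontal sections of the wedge have an angle between $\alpha\cos\beta$ and $\alpha/\cos\beta$.
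\end{lem}

\begin{cor}\label{sum}
Let $\theta_1,\dots,\theta_n$ be the angles of horizontal sections of wedges with dihedral angle $\alpha$ and upright edges. If $1\leq n\leq22$, then $|\sin(\theta_1+\dots+\theta_n)|>1/9$.
\end{cor}

\begin{proof}
We have $\alpha/\pi=0.391826\ldots$ and $9/23=0.391304\ldots$, and an upright edge has $1/\cos\beta<1.00125$. Lemma \ref{tilt} therefore gives
\[
0<\frac{\theta_i}{\pi}-\frac{9}{23}<0.00102 .
\]
Let $j$ be the remainder of $9n$ modulo $23$. Then $1\leq j\leq22$, and $j=22$ only for $n=5$. Modulo $1$, the sum of the $\theta_i/\pi$ lies between $j/23$ and $j/23+0.00102\,n$, and hence between $0.038$ and $0.962$. Finally, $\sin(0.038\pi)>1/9$.
\end{proof}

\section{Planar lemmas}\label{planar}

We use the notation of Definition \ref{plane}. The first lemma is the main step of the proof. It expresses the fact that a channel between two straight walls cannot be narrow at both ends unless the walls are nearly parallel.

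\begin{lem}\label{circles}
If $0\leq a<b$ and the interval $(a,b)$ contains no critical radius, then
\[
L(r)+L(r')\geq|r-r'|\,|\sin\Theta(r)|\qquad\text{for all }r,r'\in(a,b).
\]
\end{lem}

\begin{proof}
In the annulus $a<|x|<b$, the boundary of each polygon consists of straight segments, each crossing every circle $C_t$ with $a<t<b$ once and transversally. Call these segments \emph{walls}. If there are no walls, each polygon has all or none of its vertices inside $C_r$, so $\sin\Theta(r)=0$ and we are done.

Otherwise the polygons cover non-overlapping arcs of $C_t$, which have positive length and end on walls. These arcs vary continuously with $t$, so their cyclic order does not change. Consecutive arcs are separated by \emph{gaps}, possibly of length zero, whose total length is $L(t)$. The $j$th gap runs counterclockwise from a wall $u_j$ to a wall $w_j$, and every wall occurs exactly once in this list. Measure the directions of lines modulo $\pi$, and let $\Delta_j$ be the direction of $w_j$ minus the direction of $u_j$.

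Follow the boundary of a polygon counterclockwise. Each time it passes inside $C_r$, it enters along one of the walls $u_j$ and leaves along one of the walls $w_k$. In between, it turns by $\pi-\theta\equiv-\theta$ at each vertex of angle $\theta$. A polygon lying wholly inside $C_r$ has angle sum $0$ modulo $\pi$. Summing over all passages of all polygons, we obtain
\begin{equation}\label{turn}
\sum_j\Delta_j\equiv-\Theta(r)\pmod\pi .
\end{equation}

The wall $w_j$ meets $C_r$ and $C_{r'}$ at points that are at least $|r-r'|$ apart. Their signed distances from the line of $u_j$ therefore differ by at least $|r-r'|\,|\sin\Delta_j|$. Each of the two distances is at most, in absolute value, the length of the $j$th gap on the corresponding circle, because that gap joins the point to $u_j$. Summing over $j$ and using $|\sin x|+|\sin y|\geq|\sin(x+y)|$ gives
\[
L(r)+L(r')\geq|r-r'|\sum_j|\sin\Delta_j|\geq|r-r'|\,\Bigl|\sin\sum_j\Delta_j\Bigr| .
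\]
The lemma now follows from \eqref{turn}.
\end{proof}

\begin{lem}\label{area}
Suppose that the polygons have at most $s$ sides in all, that at most $n$ of their vertices lie inside $C_\rho$, and that $|\sin\Theta(r)|\geq\mu$ for $0<r<\rho$. Then the uncovered area inside $C_\rho$ is at least
\[
\frac{\mu\rho^2}{4(s+n+1)} .
\]
\end{lem}

\begin{proof}
The critical radii cut $(0,\rho)$ into at most $s+n+1$ intervals. On each such interval $(a,b)$, take $r'=a+b-r$ in Lemma \ref{circles} and integrate:
\[
\int_a^bL(r)\,dr\geq\frac\mu2\int_a^b|a+b-2r|\,dr=\frac\mu4(b-a)^2 .
\]
The uncovered area is $\int_0^\rho L(r)\,dr$, and $\sum(b-a)^2\geq\rho^2/(s+n+1)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Upper bound for regular tetrahedra}

Theorem \ref{edge} finds empty space along every edge. Theorem \ref{global} adds up these contributions, and the main result is Corollary \ref{main}.

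\begin{thm}\label{edge}
In a packing of tetrahedra, the tube of every edge $e$ contains an uncovered volume of at least
\[
\varepsilon=\frac38\cdot\frac{\rho^2}{4000}=5.859\ldots\times10^{-12}.
\]
\end{thm}

\begin{proof}
Call a height $z\in(3\rho,1-3\rho)$ \emph{good} if every edge of the packing that meets $D_z$ is upright, and the plane of $D_z$ contains no vertex of the packing. The second condition excludes only countably many heights.

An edge of tilt $\beta>0$ moves horizontally by $\tan\beta$ per unit of height, so it meets $D_z$ for a set of heights of measure at most $2\rho\cot\beta$. Any two edges of a tetrahedron make an angle of $60^\circ$ or $90^\circ$, so at most one of the six has tilt less than $30^\circ$. The edges of one tetrahedron that are not upright thus exclude heights of measure at most $2\rho\,(20+5\sqrt3)<58\rho$. At most $43$ tetrahedra come within distance $\rho$ of $e$, by Corollary \ref{count}. The good heights therefore have measure at least
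\[
1-6\rho-43\cdot58\rho=3/8 .
\]

Fix a good height $z$, and take the center of $D_z$ as the origin of its plane. By Corollary \ref{count}, at most $22$ tetrahedra meet $D_z$. They cut the plane in non-overlapping convex polygons with at most $4\cdot22=88$ sides in all. Every polygon vertex in $D_z$ lies on an upright edge, and each tetrahedron has at most one such edge, so there are at most $22$ of these vertices. One of them is the origin, which lies on $e$. Hence, for every $0<r<\rho$, Corollary \ref{sum} gives $|\sin\Theta(r)|>1/9$. By Lemma \ref{area}, the uncovered area of $D_z$ is at least
\[
\frac{\rho^2}{9\cdot4\cdot(88+22+1)}>\frac{\rho^2}{4000}.
\]
Integrating over the good heights proves the theorem.
\end{proof}

\begin{thm}\label{global}
Every packing of tetrahedra has density at most $1/(1+c)$, where $v=\sqrt2/12$ is the volume of a tetrahedron and
\[
c=\frac{6\varepsilon}{22\,v}=1.35\ldots\times10^{-11}.
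\]
\end{thm}

\begin{proof}
The six tubes of a tetrahedron are disjoint. Indeed, a point of an edge that is farther than $3\rho$ from both ends is farther than $3\rho\sin60^\circ>2\rho$ from every other edge. By Theorem \ref{edge}, the $\rho$-neighborhood of each tetrahedron thus contains an uncovered volume of at least $6\varepsilon$. By Corollary \ref{count}, no point lies in more than $22$ of these neighborhoods.

Suppose that $N$ tetrahedra meet $B_R$ and cover a volume $V\leq Nv$ of it. Their neighborhoods lie in $B_{R+2}$, so the uncovered volume of $B_{R+2}$ is at least $6\varepsilon N/22\geq cV$. It follows that $(1+c)V\leq\vol(B_{R+2})$. Divide by $\vol(B_R)$ and let $R\to\infty$.
\end{proof}

\begin{cor}\label{main}
The optimal packing density of regular tetrahedra satisfies $\phi\leq1-10^{-11}$.
\end{cor}

\section{Application to regular octahedra}\label{oct}

Every packing of regular octahedra also has density at most $1-10^{-11}$. Lemmas \ref{sector}, \ref{tilt}, \ref{circles}, and \ref{area} and Corollary \ref{sum} are used as they stand, with the same $\alpha$, $h$, and $\rho$. The following list gives all the changes to the remaining steps.

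\begin{itemize}
\item The dihedral angle is $\pi-\alpha$, so $\Omega=4(\pi-\alpha)-2\pi=1.359\ldots$. By \eqref{number}, the numbers $22$ and $43$ in Corollary \ref{count} become $9$ and $17$.

\item The twelve edges form six parallel pairs, whose directions make angles of $60^\circ$ or $90^\circ$ with one another. In Theorem \ref{edge}, each octahedron therefore excludes heights of measure at most $2\cdot58\rho$. Since $2\cdot17<43$, the good heights still have measure at least $3/8$.

\item An octahedron has eight faces and at most two upright edges. At a good height the polygons thus have at most $72\leq88$ sides, and at most $18\leq22$ vertices in $D_z$.

\item The exterior angle at each of these vertices is the angle of a horizontal section of a wedge with dihedral angle $\alpha$ and upright edge. Modulo $\pi$, the sum of the exterior angles inside $C_r$ is $-\Theta(r)$. Corollary \ref{sum} again gives $|\sin\Theta(r)|>1/9$, so Theorem \ref{edge} holds with the same $\varepsilon$.

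\item Two edges either meet at an angle of at least $60^\circ$ or lie in opposite faces, which are at distance $h$. The twelve tubes of an octahedron are therefore disjoint. Its volume is $v_o=\sqrt2/3$, so Theorem \ref{global} holds with $c$ replaced by $c_o=12\varepsilon/(9v_o)=1.65\ldots\times10^{-11}$.
\end{itemize}

\section{Conclusion and possible improvements}

The dihedral angle enters the planar argument only through sums taken modulo $\pi$. This is what removes the recursion of \cite{GEK}, and it also explains why the two solids, whose dihedral angles are supplementary, can be treated with the same constants.

The constants were chosen to be easy to check. The main loss is the small radius $\rho$, which enters the bound squared. It comes from allowing all $43$ nearby tetrahedra to cross the tube with all their edges, and a sharper count would permit a larger radius. The challenge posed in \cite{GEK}, to prove that one percent of space must stay empty, remains far out of reach of the present estimates.

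\appendix
\section{Proofs of the geometric lemmas}

\begin{proof}[Proof of Lemma \ref{sector}]
Let $B(p)$ be the closed ball of radius $h$ centered at $p$, and let $p_1,p_2,\dots$ be the vertices of $P$. For both solids, the plane of every face not containing $p_i$ is at distance $h$ from $p_i$. Hence $A_i=P\cap B(p_i)$ is a spherical sector of volume $\Omega h^3/3$. Write $p\in P$ as a convex combination $\sum\lambda_ip_i$. By convexity and the triangle inequality, $P\cap B(p)$ contains the Minkowski sum $\sum\lambda_iA_i$. The Brunn--Minkowski inequality \cite{Gardner} states that
\[
\vol\Bigl(\sum\lambda_iA_i\Bigr)^{1/3}\geq\sum\lambda_i\vol(A_i)^{1/3}
\]
for convex bodies $A_i\subset\mathbb{R}^3$ and $\lambda_i\geq0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tilt}]
Projection parallel to the edge maps a section perpendicular to the edge, which has angle $\alpha$, onto a horizontal section. In suitable orthonormal coordinates on the two planes, this projection is $(x,y)\mapsto(x,y/\cos\beta)$. It sends the ray of polar angle $t$ to a ray of polar angle $g(t)$, where
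\[
g'(t)=\frac{\cos\beta}{\cos^2\beta\cos^2t+\sin^2t}.
\]
This derivative lies between $\cos\beta$ and $1/\cos\beta$. Integrating it over an interval of length $\alpha$ gives the result.
\end{proof}

\end{document}
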